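\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\rt}{\rtimes_\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\id}{id}

\title[A short proof of the Geffen--Ursu theorem]{A short proof of the simplicity criterion for crossed products by FC-hypercentral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

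\begin{abstract}
We give a short proof of the theorem of Geffen and Ursu that determines when a crossed product $A \rt G$ by an FC-hypercentral group is simple, including its intrinsic form for separable $A$. The main tool is the parallelogram law, applied to a length with values in the center of the injective envelope of $A$. Their criteria for the ideal intersection property and for primality follow in a few more lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a discrete group $G$ act minimally on a unital C*-algebra $A$. The classical route to simplicity of $A \rt G$ is through proper outerness, as in the work of Elliott \cite{Ell}, Kishimoto \cite{Kis}, and Olesen and Pedersen \cite{OP}. However, even an action by inner automorphisms can have a simple crossed product. Kennedy and Schafhauser \cite{KS} obtained necessary and sufficient conditions when a certain cohomological obstruction vanishes. For FC-hypercentral groups, Geffen and Ursu \cite{GU} solved the problem completely, in terms of the following two conditions.

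\begin{notation}
Write $\FC(G)$ for the subgroup of elements with finite conjugacy class, $C_G(r)$ for the centralizer of $r$, and $I(A)$ for the injective envelope of $A$. The action is written as $g \cdot a$ or $\alpha_g(a)$.

Condition (C1) asks for an element $r \in \FC(G) \setminus \{e\}$, a non-zero central projection $p \in I(A)$ and a unitary $u \in I(A)p$ such that
\begin{enumerate}
\item $p$ and $u$ are fixed by $C_G(r)$;
\item $\alpha_r = \Ad u$ on $I(A)p$.
\end{enumerate}

Condition (C2) asks for an element $r \in \FC(G) \setminus \{e\}$, a non-zero $r$-invariant ideal $J \subseteq A$ and a unitary $v \in M(J)$ such that
\begin{enumerate}
\item for each $s \in C_G(r)$, the ideal $J \cap s \cdot J$ is essential in $J$ and in $s \cdot J$;
\item the numbers $\eps_1 = \norm{\alpha_r|_J - (\Ad v)|_J}$ and $\eps_2 = \sup_{s \in C_G(r)} \norm{s \cdot v - v}$, where $s \cdot v - v$ is computed in $M(J \cap s \cdot J)$, satisfy
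\[ 2\sqrt{2 - \sqrt{4 - \eps_1^2}} + \eps_2 < \sqrt{2}. \]
\end{enumerate}
\end{notation}

Our purpose is to give a direct proof of their main result, Theorem~\ref{thm:B} below. Its two companions cost little extra, so we prove all three, keeping the lettering of \cite{GU}.

\begin{thmintro}[Geffen--Ursu]\label{thm:A}
For an action of an FC-group $G$ on a possibly non-unital C*-algebra $A$, some non-zero ideal of $A \rt G$ meets $A$ trivially if and only if \textup{(C1)} holds. For separable $A$, this happens if and only if \textup{(C2)} holds.
\end{thmintro}

\begin{thmintro}[Geffen--Ursu]\label{thm:B}
For a minimal action of an FC-hypercentral group $G$ on a unital C*-algebra $A$, the crossed product $A \rt G$ fails to be simple if and only if \textup{(C1)} holds. For separable $A$, this happens if and only if \textup{(C2)} holds.
\end{thmintro}

\begin{thmintro}[Geffen--Ursu]\label{thm:C}
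For a minimal action of a discrete group $G$ on a unital C*-algebra $A$, the crossed product $A \rt G$ fails to be prime if and only if \textup{(C1)} holds. For separable $A$, this happens if and only if \textup{(C2)} holds.
\end{thmintro}

The central difficulty is to produce \emph{invariant} elements of $I(A)$, an algebra that in general has no weak* topology in which to average. In \cite{GU}, this is done by passing through the equivariant injective envelope $I_G(A)$, the injective envelope of $A \rt G$, and Hamana's monotone complete crossed product. Theorem~\ref{thm:B} is then deduced from Theorem~\ref{thm:C} and Echterhoff's theorem on maximal prime ideals \cite{Ech}. Kennedy, Kroell and Sehnem \cite{KKS} later treated non-minimal actions, by developing a theory of induction and imprimitivity at the level of injective envelopes; for the separable criterion they rely on \cite{GU}. We do not address their generalizations.

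Our observation is that invariant elements can be found inside $I(A)$ directly. If $x \in I(A)$ satisfies $xa = (g \cdot a)x$ for all $a \in A$, then $x^*x$ is central. Such elements therefore behave like vectors in a Hilbert space, where a closed convex invariant set always has a fixed point, namely its shortest vector. This is Proposition~\ref{prop:fixed}. Applied to the ordinary, non-equivariant pseudo-expectations that vanish on an ideal, it controls the ideals of $A \rt \FC(G)$. A Cauchy--Schwarz estimate for one invariant state then takes us from $\FC(G)$ to $G$. None of the constructions or theorems in the previous paragraph is needed. The statements about (C1) are proved in this way in Sections~\ref{sec:fixed} and~\ref{sec:main}.

The equivalence of (C1) and (C2) is proved in Section~\ref{sec:intrinsic}. One implication is a second use of Proposition~\ref{prop:fixed}. For the other we write down the multiplier as an explicit series, and so we do not even need the non-equivariant version from \cite{OP} and \cite{Ham85}. The outcome is somewhat stronger than in \cite{GU}: it holds for all actions, the element $r$ does not change, and $J$ can be taken exactly $C_G(r)$-invariant. Beyond standard C*-algebra theory and the basic properties of $I(A)$ listed below, the only result quoted in the proof of Theorem~\ref{thm:B} is the Kadison--Ringrose estimate, from which the constant in (C2) originates. Borrowed ideas are credited where they appear.

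\section{Preliminaries}

Until Section~\ref{sec:nonunital}, $G$ is a discrete group acting on a unital C*-algebra $A$. Ideals are closed and two-sided, and ``ucp'' means unital and completely positive. We often use that a ucp map is a bimodule map over any C*-subalgebra on which it is multiplicative. The group acts on $A \rt G$ by $s \cdot b = \lambda_s b \lambda_s^*$. The canonical conditional expectation of a reduced crossed product onto its coefficient algebra is denoted by $E$. It is faithful and equivariant. See \cite{BO} for these facts.

\subsection{Injective envelopes}

We need the following properties of the inclusion $A \subseteq I(A)$; see \cite{Ham79} and \cite{SW}.
\begin{itemize}
\item \emph{Injectivity.} A ucp map from an operator system into $I(A)$ has a ucp extension to any larger operator system.
\item \emph{Rigidity.} The only ucp map $I(A) \to I(A)$ fixing $A$ pointwise is the identity.
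\item \emph{Essentiality.} A ucp map on $I(A)$ that is completely isometric on $A$ is completely isometric. In particular, non-zero ideals of $I(A)$ meet $A$ non-trivially.
\item \emph{$I(A)$ is an AW*-algebra.} Thus the left annihilator of any subset is $I(A)q$ for a projection $q$. The center $Z$ of $I(A)$ is $C(\Omega)$ with $\Omega$ extremally disconnected, and every non-empty subset of $Z_+$ has an infimum in $Z_+$.
\end{itemize}
By rigidity, the action extends uniquely to $I(A)$. Also $A' \cap I(A) = Z$, since $\Ad w = \id$ for every unitary $w \in A' \cap I(A)$.

A \emph{partition} is a family $(p_i)$ of mutually orthogonal projections in $Z$ such that no non-zero projection in $Z$ is orthogonal to all of them. The next fact is standard.

\begin{lemma}\label{lem:glue}
For any partition $(p_i)$, the map $\theta(x) = (p_i x)_i$ is a *-isomorphism from $I(A)$ onto the $\ell^\infty$-product $\prod_i I(A)p_i$.
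\end{lemma}

\begin{proof}
The kernel is both an annihilator and an ideal, so it is $I(A)q$ with $q$ central, and hence $q = 0$. By injectivity, $\theta$ has a ucp left inverse $\sigma$. For $x = (x_i)_i$ in the product, $p_i \sigma(x) = \sigma(\theta(p_i)x) = \sigma(\theta(x_i)) = x_i$. Thus $\theta$ is onto.
\end{proof}

So a bounded family $(x_i)$ in $I(A)$ can be \emph{glued} along $(p_i)$, giving the unique $x$ with $p_i x = p_i x_i$ for all $i$, and equalities and inequalities can be checked on each $p_i$ separately. Tuples are glued coordinatewise, and ucp maps into $I(A)$ are glued pointwise.

\subsection{Intertwiners}

For $g \in G$, consider the closed subspace
\[ X_g = \{ x \in I(A) : xa = (g \cdot a)x \text{ for all } a \in A \}. \]
We have $s \cdot X_g = X_{sgs^{-1}}$. If $x \in X_g$, then $ax^* = x^*(g \cdot a)$ for $a \in A$, so $x^*x$ and $xx^*$ commute with $A$ and belong to $Z$. The usual polar decomposition argument, due to Kallman \cite{Kal} and used in the same way in \cite{GU}, restates (C1) as follows.

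\begin{lemma}\label{lem:C1}
Condition \textup{(C1)} holds with a given $r \in \FC(G) \setminus \{e\}$ if and only if $X_r$ contains a non-zero element fixed by $C_G(r)$.
\end{lemma}

\begin{proof}
The element $u$ in (C1) is one. Conversely, let $x$ be such an element. The central elements $f = x^*x$ and $f' = xx^*$ satisfy $f^2 = x^*f'x = ff' = xfx^* = f'^2$, so $f = f'$. Let $p \in Z$ be the indicator function of the closure of $\{f > \norm{f}/2\}$, and put $u = x(fp)^{-1/2}$, with the inverse taken in $Zp$. Then $u \in X_r$ is a unitary of $I(A)p$, and $p$ and $u$ are fixed by $C_G(r)$. The ucp map $y \mapsto u^*(r \cdot y)u + (1-p)y$ fixes $A$, so it is the identity of $I(A)$. Hence $\alpha_r = \Ad u$ on $I(A)p$.
\end{proof}

\subsection{FC-hypercentral groups}

Define normal subgroups $F_\beta$ of $G$ by $F_1 = \FC(G)$ and $F_{\beta+1}/F_\beta = \FC(G/F_\beta)$, taking unions at limit ordinals. The group is an \emph{FC-group} if $F_1 = G$, and \emph{FC-hypercentral} if $F_\beta = G$ for some ordinal $\beta$. Such groups are amenable, because finitely generated FC-groups have center of finite index, and amenability passes to extensions and directed unions.

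\section{Fixed points and pseudo-expectations}\label{sec:fixed}

In this section, the group and the action are arbitrary. Let $H \subseteq G$ be a subgroup, and let $F \subseteq G$ be a finite set invariant under conjugation by $H$. For $x \in X_F = \bigoplus_{g \in F} X_g$ and $s \in H$, put
\[ Q(x) = \sum_{g \in F} x_g^* x_g \in Z_+, \qquad (s \cdot x)_{sgs^{-1}} = s \cdot x_g. \]
Then $X_F$ is a Banach space with norm $\norm{Q(x)}^{1/2}$, and $Q(s \cdot x) = s \cdot Q(x)$. The next proof is the nearest point argument for Hilbert spaces, carried out over $Z$ in the manner of Kaplansky's theory of modules \cite{Kap}.

\begin{proposition}\label{prop:fixed}
Let $K \subseteq X_F$ be non-empty, bounded, convex, $H$-invariant and closed under gluing. Then the norm closure of $K$ contains a point fixed by $H$.
\end{proposition}

\begin{proof}
The element $d = \inf_{x \in K} Q(x) \in Z_+$ is fixed by $H$. Hence, for $\eps > 0$, the set
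\[ K_\eps = \{ x \in K : Q(x) \leq d + \eps \} \]
is $H$-invariant. To see that it is non-empty, take a maximal orthogonal family of non-zero projections $p_i \in Z$ for which there are $x_i \in K$ with $p_i Q(x_i) \leq p_i(d + \eps)$. Suppose a non-zero projection $q \in Z$ is orthogonal to every $p_i$. As $d + \eps q$ is not a lower bound for $Q(K)$, some $x \in K$ satisfies $Q(x) < d + \eps q$ on a non-empty clopen subset of $\Omega$. Since $Q(x) \geq d$, this set lies in the support of $q$, contradicting maximality. So $(p_i)$ is a partition, and gluing the $x_i$ gives an element of $K_\eps$.

For $x, y \in K_\eps$, the parallelogram law gives
\[ Q(x-y) = 2Q(x) + 2Q(y) - 4Q\left(\tfrac{x+y}{2}\right) \leq 4(d+\eps) - 4d = 4\eps. \]
The closures of the nested sets $K_\eps$ therefore intersect in exactly one point, and this point is fixed by $H$.
\end{proof}

We apply this to pseudo-expectations in the sense of Pitts \cite{Pit}, that is, to ucp maps into $I(A)$ that fix $A$. For their earlier use in crossed products, see \cite{Zar} and, in equivariant form, \cite{KS}. Here no single map needs to be equivariant. It is enough that the set of maps is invariant.

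\begin{proposition}\label{prop:key}
Suppose that \textup{(C1)} fails. If $L$ is a $G$-invariant ideal of $A \rt \FC(G)$ with $L \cap A = 0$, then $L = 0$.
\end{proposition}

\begin{proof}
Let $P$ be the set of ucp maps $\phi \colon A \rt \FC(G) \to I(A)$ that fix $A$ pointwise and vanish on $L$. It is non-empty by injectivity, since $A$ embeds in the quotient by $L$. It is convex, closed under gluing, and invariant under the action $(s \cdot \phi)(b) = s \cdot \phi(s^{-1} \cdot b)$. Each $\phi \in P$ is an $A$-bimodule map, so $\phi(\lambda_g) \in X_g$.

Let $F \subseteq \FC(G) \setminus \{e\}$ be a finite union of conjugacy classes of $G$. Since $(s \cdot \phi)(\lambda_{sgs^{-1}}) = s \cdot \phi(\lambda_g)$, Proposition~\ref{prop:fixed} applies with $H = G$ to
\[ K = \{ (\phi(\lambda_g))_{g \in F} : \phi \in P \} \]
and gives a fixed point $x \in \overline{K}$. Each coordinate $x_r \in X_r$ is fixed by $C_G(r)$, so $x = 0$ by Lemma~\ref{lem:C1}. Thus there are $\phi_n \in P$ with $\phi_n(\lambda_g) \to 0$ for all $g \in F$. If $b$ is supported in $F \cup \{e\}$, then $\phi_n(b) \to E(b)$, and therefore
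\[ \norm{E(b)} \leq \operatorname{dist}(b, L). \]
As $F$ varies, such elements $b$ are dense in $A \rt \FC(G)$, so the inequality holds for all $b$. Hence $E(L) = 0$, and $L = 0$.
\end{proof}

For the converse we use the central element constructed in \cite{GU}. The last paragraph of the proof recovers a known consequence of \cite[Theorem~3.4]{Ham85}; see also \cite{Bry}.

\begin{proposition}\label{prop:converse}
If \textup{(C1)} holds, then $A \rt G$ has non-zero ideals $L_+$ and $L_-$ with $L_+L_- = 0$ and $L_\pm \cap A = 0$.
\end{proposition}

\begin{proof}
In $D = I(A) \rt G$, the element $u^*\lambda_r$ commutes with $I(A)$ and is fixed by $C_G(r)$. The finite sum
\[ z = \sum_{s \in G/C_G(r)} s \cdot (u^*\lambda_r) \]
is therefore central in $D$. Its terms are supported on the distinct conjugates of $r$, so $z \neq 0$ and $E(z) = 0$. Passing to the real or imaginary part, we may assume that $z = z^*$. Its positive and negative parts satisfy $E(z_+) = E(z_-)$, so both are non-zero. Thus $D_\pm = \overline{z_\pm D}$ are non-zero orthogonal ideals. Put $L_\pm = D_\pm \cap (A \rt G)$.

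If $a \in A \cap D_+$, then $E(a^*z_+a) = E(a^*z_-a) = 0$. So $a^*z_+ = 0$, whence $a^*D_+ = 0$ and $a = 0$. Likewise $A \cap D_- = 0$.

To see that $L_\pm \neq 0$, let $L$ be any ideal of $D$ with $L \cap (A \rt G) = 0$. By injectivity, $E|_{A \rt G}$ extends to a ucp map $\phi \colon D \to I(A)$ vanishing on $L$. By rigidity, $\phi$ fixes $I(A)$, so $\phi(y\lambda_g) = y\phi(\lambda_g) = E(y\lambda_g)$ for $y \in I(A)$ and $g \in G$. Thus $\phi = E$ is faithful, and $L = 0$.
\end{proof}

\section{The intersection property, simplicity, and primality}\label{sec:main}

We now prove the assertions about (C1). The assertions about (C2) will then follow from Theorem~\ref{thm:equiv}. By Proposition~\ref{prop:converse}, condition (C1) rules out each of the three properties in the title of this section, so only the converses remain. For Theorem~\ref{thm:A} with $A$ unital, the converse is exactly Proposition~\ref{prop:key}.

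The induction in the next proof is modeled on the argument of B\'edos and Omland \cite{BeOm} for traces on twisted group C*-algebras. Geffen and Ursu report that an earlier version of \cite{GU} adapted that argument to pseudo-expectations; see also \cite[Section~4]{AKN}. For us, a scalar-valued state suffices.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that (C1) fails, and let $L$ be a proper ideal of $A \rt G$. By minimality $L \cap A = 0$, so Proposition~\ref{prop:key} shows that $A \rt F_1$ embeds in $(A \rt G)/L$. Consider the states of $A \rt G$ that vanish on $L$ and on $A\lambda_g$ for all $g \in F_1 \setminus \{e\}$. There is at least one: take a state $\omega$ of $A$ and extend $\omega \circ E$ from $A \rt F_1$ to the quotient. These states form a weak* compact, convex, $G$-invariant set. By amenability, it contains a $G$-invariant state $\rho$.

We show by induction on $\beta \geq 1$ that $\rho(A\lambda_g) = 0$ for all $g \in F_\beta \setminus \{e\}$. Only successor steps need proof. An element $g \in F_{\beta+1} \setminus F_\beta$ has infinitely many conjugates, and they lie in finitely many cosets of $F_\beta$. Choose distinct conjugates $g_i = s_i g s_i^{-1}$, $i \geq 1$, in a single coset. Given $a \in A$, put $y_i = s_i \cdot (a\lambda_g) \in A\lambda_{g_i}$. For $i \neq j$ we have $g_i^{-1}g_j \in F_\beta \setminus \{e\}$, and so $\rho(y_i^*y_j) = 0$. By invariance and the Cauchy--Schwarz inequality,
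\[ n^2 |\rho(a\lambda_g)|^2 = \Big| \rho\Big(\sum_{i=1}^n y_i\Big) \Big|^2 \leq \sum_{i,j=1}^n \rho(y_i^*y_j) \leq n\norm{a}^2 \]
for every $n$. Hence $\rho(a\lambda_g) = 0$.

It follows that $\rho = \rho \circ E$, so $\rho$ vanishes on $E(L)$. The closure of $E(L)$ is thus a proper invariant ideal of $A$. By minimality $E(L) = 0$, and so $L = 0$.
\end{proof}

For primality, we imitate the $\Delta$-method for group rings \cite{Pas}. It rests on Neumann's lemma \cite{Neu}, which says that a group is never a finite union of cosets of subgroups of infinite index.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that (C1) fails, and let $L_1, L_2$ be non-zero ideals of $A \rt G$. Write $N = \FC(G)$, and let $E_N \colon A \rt G \to A \rt N$ be the faithful equivariant expectation that kills $A\lambda_g$ for $g \notin N$. Then $E_N(L_i)$ is a non-zero $G$-invariant algebraic ideal of $A \rt N$. By Proposition~\ref{prop:key} and minimality it is dense, and so it contains $1$. Pick $a_i \in L_i$ with $E_N(a_i) = 1$. Choose $b_1$ and then $b_2$, with $b_i - 1$ supported in a finite set $S_i \subseteq G \setminus N$, so that
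\[ \norm{a_1 - b_1}\norm{a_2} + \norm{b_1}\norm{a_2 - b_2} < 1. \]
For $g \in S_1$ and $h \in S_2$, the set $\{s \in G : gshs^{-1} = e\}$ is empty or a coset of $C_G(h)$, which has infinite index. By Neumann's lemma, some $s$ avoids all these sets. Then $E(b_1(s \cdot b_2)) = 1$, so $a_1(s \cdot a_2)$ is a non-zero element of $L_1L_2$.
\end{proof}

\section{From intertwiners to multipliers of ideals}\label{sec:intrinsic}

The group and the action are again arbitrary. We first recall, with proof, how multiplier algebras of ideals sit inside $I(A)$; this goes back to Hamana \cite{Ham82}. By injectivity, we may fix a conditional expectation $\Psi \colon I(A)^{**} \to I(A)$. For an ideal $J \subseteq A$, we have $M(J) \subseteq J^{**} \subseteq A^{**} \subseteq I(A)^{**}$, and we write $1_J$ for the unit of $J^{**}$.

\begin{lemma}\label{lem:mult}
Let $J$ be an ideal of $A$.
\begin{enumerate}
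\item There is a projection $p_J \in Z$ such that, for $x \in I(A)$, we have $xJ = 0$ if and only if $xp_J = 0$. If $J'$ is an essential ideal of $J$, then $p_{J'} = p_J$.
\item For $m \in M(J)$, the element $\Psi(m)p_J$ is the only $x \in I(A)p_J$ with $xa = ma$ for all $a \in J$. This identifies $M(J)$ with a unital C*-subalgebra of $I(A)p_J$, compatibly with the action and with restriction to essential ideals.
\item For $x \in I(A)$, we have $\norm{xp_J} = \sup\{\norm{xa} : a \in J,\ \norm{a} \leq 1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the left annihilator of $J$ as $I(A)(1-p_J)$. It is invariant under conjugation by the unitaries of $A$, so $p_J \in A' \cap I(A) = Z$. Clearly $p_{J'} \leq p_J$. The ideal $L = A \cap I(A)(p_J - p_{J'})$ annihilates $J'$, and hence also $J$. So $L = Lp_J = 0$, and $p_J = p_{J'}$ by essentiality of $A \subseteq I(A)$.

(2) For $a \in J$ we have $\Psi(m)p_Ja = \Psi(ma) = ma$, and uniqueness follows from (1). The map $m \mapsto \Psi(m)p_J$ is thus injective, and it preserves adjoints. The remaining claims follow from uniqueness.

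(3) By (2), $xp_J = x\Psi(1_J)p_J = \Psi(x1_J)p_J$. Since $1_J$ is a weak* limit of contractions in $J$, this gives ``$\leq$''. The other inequality holds because $xa = xp_Ja$.
\end{proof}

We also use the following classical estimate.

\begin{lemma}[{Kadison--Ringrose \cite[Lemma~5 and Theorem~7]{KR}}]\label{lem:KR}
An automorphism $\beta$ of a von Neumann algebra with $k = \norm{\beta - \id} < 2$ is implemented by a unitary $w$ of that algebra with $\Re w \geq \frac12\sqrt{4-k^2}$. In particular, $\norm{w-1}^2 \leq 2 - \sqrt{4-k^2}$.
\end{lemma}

\begin{proposition}\label{prop:21}
Condition \textup{(C2)} implies \textup{(C1)}, with the same $r$.
\end{proposition}

\begin{proof}
Let $r, J, v, \eps_1, \eps_2$ be as in (C2), and put $H = C_G(r)$ and $p = p_J$. For $s \in H$, Lemma~\ref{lem:mult} gives $s \cdot p = p_{J \cap s \cdot J} = p$, and $\norm{s \cdot v - v} \leq \eps_2$ in $I(A)p$. Put $\eta = (2 - \sqrt{4-\eps_1^2})^{1/2}$. From $2\eta + \eps_2 < \sqrt2$ we get $\eps_1 < 2$ and
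\[ c := 1 - \eta - \eps_2^2/2 \geq 1 - (2\eta + \eps_2)/\sqrt2 > 0. \]

Apply Lemma~\ref{lem:KR} to the bidual of $\Ad v^* \circ \alpha_r|_J$. This gives a unitary $w \in J^{**}$ with $\norm{w - 1_J} \leq \eta$ and $\alpha_r^{**} = \Ad(vw)$ on $J^{**}$. As $1_J$ is $r$-invariant and central in $A^{**}$, we have $vwa = (r \cdot a)vw$ for all $a \in A$. So $x = \Psi(vw)p$ is a contraction in $X_r$, and $\norm{x - v} \leq \eta$ in $I(A)p$. For $s \in H$, it follows that
\[ \Re\big((s \cdot v)^*x\big) \geq \Re\big((s \cdot v)^*v\big) - \eta p = p - \tfrac12|s \cdot v - v|^2 - \eta p \geq cp. \]
Hence the set
\[ K = \{ y \in X_r : \norm{y} \leq 1 \text{ and } \Re((s \cdot v)^*y) \geq cp \text{ for all } s \in H \} \]
is non-empty. It is norm closed, convex, $H$-invariant and closed under gluing, and it does not contain $0$. Now apply Proposition~\ref{prop:fixed} with $F = \{r\}$, followed by Lemma~\ref{lem:C1}.
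\end{proof}

For the other direction, fix $r, p, u$ as in (C1) and $0 < \delta < \frac12$. Call $y \in A$ \emph{good} if there is a contraction $b \in A$ with
\begin{equation}\label{eq:good}
y \Re(u^*b) y^* \geq (1-\delta)yy^*.
\end{equation}
Informally, $b$ is close to $u$ on the support of $y$. We will find one non-zero good element, and then patch such local approximations together. The link between local approximation and extensions of pure states is a familiar one; compare \cite[Section~5]{KM}.

\begin{lemma}\label{lem:good}
There is a non-zero good element.
\end{lemma}

\begin{proof}
Put $c = 1 - \delta/2$. There is an irreducible representation $\pi \colon A \to B(\mathcal H)$ all of whose ucp extensions $\psi \colon I(A) \to B(\mathcal H)$ satisfy $\norm{\psi(u)} \geq c$. Otherwise, a direct sum of extensions, one for each class of irreducible representations, would be completely isometric on $A$ and would send $u$ to an element of norm at most $c$, contradicting essentiality.

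Fix a unit vector $\xi \in \mathcal H$. For each extension $\psi$ we have $\psi(u)\pi(a) = \pi(r \cdot a)\psi(u)$, so $\psi(u)^*\psi(u)$ commutes with $\pi(A)$ and is a scalar. The vectors $\psi(u)\xi$ therefore have norm at least $c$. They form a convex set, which is non-empty by Arveson's extension theorem. Normalizing the shortest vector in its closure gives a unit vector $\zeta$ with $\Re\langle \psi(u)\xi, \zeta\rangle \geq c$ for all $\psi$. By Kadison's transitivity theorem, $\zeta = \pi(b)\xi$ for a unitary $b \in A$. Put $h = \Re(u^*b) = \Re(b^*u)$.

Let $\rho$ be a state of $I(A)$ extending $\omega = \langle \pi(\cdot)\xi, \xi\rangle$. Compressing its GNS representation to the cyclic subspace for $A$ shows that $\rho = \langle \psi(\cdot)\xi, \xi\rangle$ for some extension $\psi$ of $\pi$. Thus $\rho(h) = \Re\langle \psi(u)\xi, \pi(b)\xi\rangle \geq c$. By the Hahn--Banach theorem,
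\[ \sup\{\omega(a) : a = a^* \in A,\ a \leq h\} = \min_\rho \rho(h) \geq c. \]
Choose a self-adjoint $a \in A$ with $a \leq h$ and $\omega(a) > 1 - \delta$. Then $y = (a - (1-\delta))_+$ is non-zero, and $yhy \geq yay \geq (1-\delta)y^2$.
\end{proof}

\begin{proposition}\label{prop:12}
Suppose that $A$ is separable and that \textup{(C1)} holds with $r, p, u$. For every $\eps > 0$, there are a non-zero $C_G(r)$-invariant ideal $J \subseteq A$ and a unitary $v \in M(J)$ with
\[ \norm{\alpha_r|_J - (\Ad v)|_J} \leq \eps \quad \text{and} \quad \sup_{s \in C_G(r)} \norm{s \cdot v - v} \leq \eps. \]
\end{proposition}

\begin{proof}
Choose $\delta$ so that $\gamma = \sqrt{2\delta} < \min(1, \eps/4)$. The set of good elements is stable under left multiplication by $A$. It is also stable under $C_G(r)$, which fixes $u$. Hence
\[ J = \overline{\operatorname{span}}\{ya : y \text{ good},\ a \in A\} \]
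is a $C_G(r)$-invariant ideal, and $J \neq 0$ by Lemma~\ref{lem:good}. Multiplying \eqref{eq:good} by $1-p$ shows that $(1-p)y = 0$ for good $y$, so $p_J \leq p$. Thus $u_0 = up_J$ is a unitary of $I(A)p_J$ that implements $\alpha_r$ there and is fixed by $C_G(r)$. It suffices to find a unitary $v \in M(J)$ with $\norm{v - u_0} \leq 2\gamma$.

We first find good elements $y_n$ with $\sum_n y_ny_n^* = 1$ strictly in $M(J)$, by a standard construction (compare \cite[Section~2]{Bro}). Let $\mathcal C$ be the set of finite sums of elements $yy^*$ with $y$ good, so that $a\mathcal Ca^* \subseteq \mathcal C$ for $a \in A$. If $c \in \mathcal C$ and $k \geq 1$, then $d = kc(1+kc)^{-1}$ is a contraction in $\mathcal C$, and whenever $yy^* \leq c$ we have
\[ \norm{(1-d)y}^2 \leq \norm{c(1+kc)^{-2}} \leq 1/k. \]
Hence, for each $x \in J$, there are contractions $d \in \mathcal C$ making $\norm{(1-d)x}$ arbitrarily small. By separability, $J$ has a strictly positive element $h$. Starting from $t_0 = 0$, define
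\[ a_n = (1-t_{n-1})^{1/2}, \qquad t_n = t_{n-1} + a_nd_na_n, \]
where $d_n \in \mathcal C$ is a contraction with $\norm{(1-d_n)a_nh} < 1/n$. Then $1 - t_n = a_n(1-d_n)a_n \geq 0$ and $\norm{(1-t_n)h} < 1/n$. So $(t_n)$ is an increasing approximate unit of $J$ with increments in $\mathcal C$. Listing the summands of these increments gives the sequence $(y_n)$.

Let $b_n$ be a contraction witnessing \eqref{eq:good} for $y_n$, and put
\[ m = \sum_n (r \cdot y_n)\, b_n\, y_n^*. \]
For a finite set $S$ of indices and $a, a' \in A$, the Cauchy--Schwarz inequality gives
\[ \Big\| \sum_{n \in S} a'(r \cdot y_n)b_ny_n^*a \Big\|^2 \leq \Big\| \sum_{n \in S} a'\,\alpha_r(y_ny_n^*)\,a'^* \Big\| \, \Big\| \sum_{n \in S} a^*y_ny_n^*a \Big\|. \]
Both $\sum y_ny_n^*$ and $\sum \alpha_r(y_ny_n^*)$ converge strictly to $1$. Taking $a = a' = 1$, and then one of $a, a'$ in $J$ and the other equal to $1$, we see that the series converges strictly to a contraction $m \in M(J)$. Since $u^*(r \cdot y_n) = y_nu^*$, for every $a \in J$ we have
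\[ \Re(a^*u^*ma) = \sum_n a^*y_n\Re(u^*b_n)y_n^*a \geq (1-\delta)a^*a. \]
Therefore $a^*(m-u)^*(m-u)a \leq 2\delta\, a^*a$, and $\norm{m - u_0} \leq \gamma < 1$ by Lemma~\ref{lem:mult}(3). It follows that $m$ is invertible in $I(A)p_J$, hence in $M(J)$, and that $1 - \gamma \leq |m| \leq 1$ there. The unitary $v = m|m|^{-1} \in M(J)$ satisfies $\norm{v - m} \leq \gamma$, and so $\norm{v - u_0} \leq 2\gamma$.
\end{proof}

Proposition~\ref{prop:21}, together with Proposition~\ref{prop:12} for small $\eps$, gives the following result. It completes the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}, and of Theorem~\ref{thm:A} for unital $A$.

\begin{theorem}\label{thm:equiv}
For any action of a discrete group on a separable unital C*-algebra, conditions \textup{(C1)} and \textup{(C2)} are equivalent. \qed
\end{theorem}

\section{Algebras without a unit}\label{sec:nonunital}

This section concerns only Theorem~\ref{thm:A}. As in \cite{GU}, we reduce to the unitization $A^+$ of a non-unital algebra $A$.

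Since $A$ is essential in $A^+$, comparing Fourier coefficients shows that $A \rt G$ is an essential ideal of $A^+ \rt G$. So a non-zero ideal of $A^+ \rt G$ meeting $A^+$ trivially cuts down to a non-zero ideal of $A \rt G$ meeting $A$ trivially. Conversely, an ideal $L$ of $A \rt G$ is an ideal of $A^+ \rt G$, and $L \cap A^+ = L \cap A$. Condition (C1) is the same for $A$ and $A^+$, because $I(A) = I(A^+)$ by definition. This proves the first assertion of Theorem~\ref{thm:A}.

Condition (C2) for $A$ implies (C2) for $A^+$, and hence (C1). Finally, if $A$ is separable and (C1) holds, apply Proposition~\ref{prop:12} to $A^+$ and restrict $v$ to the non-zero $C_G(r)$-invariant ideal $J \cap A$. Neither error increases, so (C2) holds for $A$.

\end{document}
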